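\documentclass[aps,pre,onecolumn,amsfonts,amssymb,amsmath]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{The band of stable traveling waves in an oscillatory system with cross diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that taxis in a two-component predator-prey system can make uniform oscillations unstable while supporting stable periodic traveling waves. We consider Rosenzweig-MacArthur kinetics near the onset of oscillations, with pursuit or evasion and with weak or zero self-diffusion. We derive an explicit criterion, sharp up to borderline cases, for spectral stability of small waves on the whole line. For suitable parameters the stable wavelengths occupy a range bounded on both sides and disjoint from the instability band of the uniform oscillations. The long-wave limit is set by a change of sign of the nonlinear frequency shift, and the short-wave limit by competition between modes. With positive self-diffusion the waves are nonlinearly stable on rings containing any number of wavelengths.
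\end{abstract}
\maketitle

\section{Introduction}

Oscillatory media near onset are usually described by the complex Ginzburg-Landau equation \cite{CH,AK}. In that equation, once the uniform oscillation is Benjamin-Feir unstable, so are all plane waves. Predator-prey systems with cross diffusion can behave differently. In the simulations of Biktashev and Tsyganov \cite{BT}, uniform oscillations broke up and gave way to stable periodic wavetrains. The wavelengths lay between two finite limits, which did not match the instability band of the oscillations. Those authors ruled out several standard mechanisms and left the explanation open.

Parts of this picture have been studied elsewhere. There are rigorous criteria for diffusive and cross-diffusive instability of uniform oscillations \cite{GS,Yi}. Wavetrains have been constructed in special cross-diffusion models \cite{BKN,ZTH}, and wave regimes in excitable models have been classified numerically \cite{TB}. Analysis of the taxis equations has addressed global existence and stability of uniform equilibria, on which pursuit has a stabilizing effect \cite{LHL,TW}. We know of no proof that these equations have stable wavetrains when their uniform oscillations are unstable, and of no formula for the limits of the stable range.

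This paper gives both. We take the self-diffusion to be at most of the order of the distance from the Hopf point. Wavenumbers of order one then become unstable together, and the coefficients of their interaction depend on the wavenumbers. The Ginzburg-Landau approximation omits this dependence.

Several ingredients are classical. Triangular cross diffusion is equivalent to a self-excited wave equation, as in the Burridge-Knopoff model \cite{CHP}. Competition of infinitely many nearly neutral modes in such equations was studied in \cite{KK,KMR}. Our long-wave condition is Lighthill's criterion \cite{Lighthill} (see \cite{JMMP} for conservative Klein-Gordon waves), and we justify it by a finite-dimensional reduction in the manner of \cite{Mielke}. The new work is the evaluation of the interaction coefficients, the proof that the resulting stability conditions are compatible, and the control of all perturbation wavenumbers in a quasilinear problem with vanishing diffusion.

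\section{The models}

We consider the pursuit-evasion system of \cite{BT} with Rosenzweig-MacArthur kinetics,
\begin{equation}\label{model}
\begin{split}
u_t&=\beta u(1-u)-\frac{uv}{u+\nu}+D_uu_{xx}+h_-(uv_x)_x,\\
v_t&=\frac{\gamma uv}{u+\nu}-wv+D_vv_{xx}-h_+(vu_x)_x,
\end{split}
\end{equation}
where $u$ is the prey, $v$ is the predator, $\beta,\gamma>0$ and $0<\nu<1$. Except in Corollary~\ref{cor}, we take $D_u=D_v$ and either \emph{evasion} ($h_->0=h_+$) or \emph{pursuit} ($h_+>0=h_-$). Put
\[
m=\frac{1-\nu}{1+\nu},\qquad r=1-m,\qquad s=\frac{\beta(1-\nu^2)}{4\gamma\nu},\qquad \alpha=\frac{\sqrt s}{m}.
\]
The coexistence equilibrium $(u_*,v_*)$ loses stability as $w$ decreases through $\gamma m$. Choose the time unit so that the Jacobian of the kinetics at the equilibrium has determinant $1$, and denote its trace by $2\mu$.

Write $u=u_*(1+\xi)$, $v=v_*(1+\eta)$, and
\[
\phi=\ln(1+\eta)\quad\text{(evasion)},\qquad
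\phi=\int_{u_*}^{u}\frac{(y+\nu)\,dy}{(u_*+\nu)\,y}\quad\text{(pursuit)}.
\]
Let $p$ be the rate of change of $\phi$ due to the kinetics. Then $(\phi,p)$ are analytic coordinates near the equilibrium. With a suitable length unit, \eqref{model} becomes
\begin{equation}\label{sys}
\begin{split}
\phi_t&=p+D\phi_{xx}+DN_1(\phi,\phi_x),\\
p_t&=\phi_{xx}-\phi+2\mu p+Dp_{xx}+N_2(\phi,p,\phi_x,p_x,\phi_{xx}).
\end{split}
\end{equation}
Here $N_{1,2}$ vanish to second order and are analytic in their arguments and in $\mu,D$. We study the regime
\[
0<\mu\ll1,\qquad D=d\mu,\qquad d\ge0\ \text{fixed}.
\]

At $\mu=0$ we have $u_*=(1-\nu)/2$, $v_*=\beta(1+\nu)^2/4$, and the kinetics read
\[
\xi_t=-\alpha\frac{(1+\xi)(\eta+m^2\xi^2)}{1+m\xi},\qquad
\eta_t=\frac{(1+\eta)\,\xi}{\alpha(1+m\xi)}.
\]
Hence at $\mu=D=0$, up to terms of fourth order, the evasion model is
\begin{equation}\label{ev}
(p+m\alpha p^2+sp^3)_t=-(1+r\alpha p)(e^\phi-1+sp^2+2m\alpha sp^3)
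+\big[(1+\alpha p+m\alpha^2p^2)(e^\phi)_x\big]_x
\end{equation}
with $p=\phi_t$. The pursuit model is
\begin{equation}\label{pu}
\phi_{tt}=-\alpha m^2(\xi^2)_t-\frac{(1+\eta)\xi}{1+m\xi}+\big[(1+\eta)\xi_x\big]_x
\end{equation}
with $\xi=\phi+r\phi^2/2+r(r-2m)\phi^3/6$ and $\eta=-\phi_t/\alpha-m^2\xi^2$.

\section{Analytical results}

A wave is a solution that is $2\pi$-periodic in $\theta=kx-\Omega t$, with $k\ge0$. The case $k=0$ is the uniform oscillation. Perturbations have the form $e^{\lambda t+ilx}W(\theta)$, with real $l$ and periodic $W$. The wave is \emph{unstable} if $\Re\lambda>0$ for one of them. For $k>0$ it is \emph{spectrally stable} if, for $|l|\le k/2$, the only exponent with $\Re\lambda\ge0$ is the translational zero at $l=0$, this zero is algebraically simple, and its continuation satisfies $\Re\lambda(l)\le-cl^2$ with $c>0$.

Write $\kappa=k^2$, $\omega=\sqrt{1+\kappa}$, $\varpi=\varpi(l)=\sqrt{1+l^2}$, and
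\begin{gather*}
z=\omega\varpi-kl\ge1,\qquad \Delta=4z^2-1,\qquad V=\omega kl/\varpi,\\
J=V-\kappa,\qquad Y=\kappa(2l^2-1)-2\omega k\varpi l,\qquad U=3\kappa l^2+(4\kappa-l^2)V.
\end{gather*}
Stability is decided by two functions. The function $F(\kappa)$ measures how the frequency of a wave falls with its amplitude, and $G(l,k)$ measures how strongly the wave damps the mode $l$. For evasion they are
\begin{equation}\label{FGev}
\begin{split}
F&=1+5s+4s^2+\alpha^2+\big[4s^2-s-2+\alpha^2r(9m-2)\big]\kappa-8\alpha^2r^2\kappa^2,\\
G&=2s\omega^2-\frac{2s\omega^2[2rY+(1-2m)J]+U+m(1+2\kappa)Y}{\Delta},\\
G(k,k)&=2s\omega^2(1+2r\kappa)+\kappa(m-2r\kappa).
\end{split}
\end{equation}
For pursuit they are
\begin{equation}\label{FGpu}
\begin{split}
F&=r^2(1-2\kappa)+2mr+3m^2+\frac{7m^2}{1+\kappa}+\frac{(2s-1-2\kappa)(2s-1+4\kappa)}{\alpha^2},\\
G&=2s+\frac{2m(4s-1)J-2srY+rU}{\Delta},\\
G(k,k)&=2s(1+r\kappa)+2r\kappa^2.
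\end{split}
\end{equation}
In both cases $F$ has exactly one positive root $\kappa_0$, where it changes from positive to negative. For evasion this is evident. For pursuit, $(1+\kappa)F=(1+\kappa)(a_0+a_1\kappa-a_2\kappa^2)+7m^2$ with $a_0,a_2>0$, and Descartes' rule of signs applies. Finally, put
\begin{equation}\label{sigma}
\sigma(l,k)=1-dl^2-2(1-d\kappa)\frac{G(l,k)}{G(k,k)},\qquad
\Sigma(k)=\sup_{l\in\mathbb R}\frac{\sigma(l,k)}{1+dl^2}.
\end{equation}
Since $z\ge(\omega-k)\varpi$, the function $G$ extends continuously to $l=\pm\infty$. So $\Sigma$ is continuous in $k,m,s$ wherever $G(k,k)\ne0$.

\begin{theorem}\label{crit}
Let $k\ge0$ and $(1-d\kappa)G(k,k)>0$. For all sufficiently small $\mu>0$, system \eqref{sys} has a wave with wavenumber $k$ and amplitude of order $\sqrt\mu$, with the following properties.
\begin{itemize}
\item[(i)] If $\kappa>\kappa_0$ and $\Sigma(k)<0$, it is spectrally stable.
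\item[(ii)] If $\kappa<\kappa_0$ or $\Sigma(k)>0$, it is unstable.
\item[(iii)] The uniform oscillation is unstable, and all its growing perturbations have $|l|=O(\sqrt\mu)$.
\end{itemize}
The required smallness of $\mu$ is locally uniform in $k$.
\end{theorem}

Let $\cS$ be the open set of those $\kappa$ to which (i) applies. The next theorem shows that it can be nonempty, and locates it.

\begin{theorem}\label{band}
\leavevmode
\begin{itemize}
\item[(a)] The set $\cS$ has an upper bound independent of $d$, except possibly for evasion with $s=1/2$.
\item[(b)] Consider pursuit with $\nu\le3/10$, $s=1/4$ and $0\le d\le1/50$. Let $\kappa_1$ be the positive root of $2\kappa[d+r(1+2\kappa)]=1$. Then $0.4<\kappa_0<0.52\le\kappa_1$ and
\[
(\kappa_0,\kappa_1)\subset\cS\subset(\kappa_0,\kappa_1+\tfrac14).
\]
\item[(c)] Consider pursuit with $d=0$. As $s\to\infty$ and $m^2s\to0$, the set $\cS$ tends to the interval
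\[
\tfrac12<\kappa<\tfrac12(\sqrt5-1).
\]
That is, each point of the interval is eventually in $\cS$, and each point outside its closure eventually falls under (ii).
\item[(d)] Consider evasion with $d=1/2$. If $1/s$ and $m^2s$ are small enough, then $\cS\supset(\kappa_0,1/3]$. As they tend to zero, $\kappa_0\to1/4$.
\end{itemize}
\end{theorem}

In (b) the band becomes arbitrarily wide as $\nu,d\to0$.

\begin{corollary}\label{cor}
Let $d>0$ and $\kappa\in\cS$, and fix a sufficiently small $\mu>0$. On every ring of length $2\pi n/k$, $n\ge1$, solutions starting sufficiently $C^2$-close to the wave exist for all time and converge exponentially in $C^1$ to one of its translates. For large $n$ the uniform oscillation is unstable on the same ring. Both facts persist, with the same parameter neighborhood for all $n$, under small changes of all coefficients of \eqref{model}. In particular one may have $D_u\ne D_v$ and $h_+h_->0$.
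\end{corollary}

\section{Theoretical considerations and proofs}

We first compute the interaction coefficients. We then construct the waves and estimate the remainders, which proves Theorem~\ref{crit}. The last two paragraphs prove Theorem~\ref{band} and Corollary~\ref{cor}. Constants $c,C>0$ are independent of $\mu$ and $l$, and locally uniform in $k$.

\paragraph{The interaction of two modes can be found in closed form.}

Write \eqref{ev} or \eqref{pu} as $\phi_{tt}-\phi_{xx}+\phi=\text{nonlinear terms}$. In \eqref{ev} we leave $\phi_{tt}$ inside these terms. This only multiplies the equation by a nonzero factor, so it changes neither the waves nor their exponents.

Substitute a sum of $j=2$ or $3$ exponentials $e^{i(k_ax-\omega_at)}$, and let $B_j$ be the coefficient of their product in the terms of degree $j$. Put
\begin{gather*}
K=\sum k_a,\qquad \Theta=\sum\omega_a,\qquad P=\prod\omega_a,\qquad A=1+K^2,\\
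Z=K\sum_{a\ne b}\omega_ak_b,\qquad R_0=\Theta+Z,\qquad R_1=\Theta(1+2P).
\end{gather*}
For evasion,
\begin{align*}
B_2&=2sP-A+i\alpha(R_0-mR_1),\\
B_3&=-A-6sP\Theta+2m\alpha^2K(k_1\omega_2\omega_3+\omega_1k_2\omega_3+\omega_1\omega_2k_3)
+i\alpha[r\Theta-6s(1+m)P+Z].
\end{align*}
For pursuit,
\begin{align*}
B_2&=2m-rA+i\alpha^{-1}(2s\Theta-R_0),\\
B_3&=r(2m-r)A+6mr+2m^2K^2+i\alpha^{-1}[(6sr+2m-r)\Theta-rZ].
\end{align*}

Let $\bk=(k,\omega)$ and $\bl=(l,\varpi)$. The linear symbol $A-\Theta^2$ equals $1$ at $\mathbf 0$ and $-(1\pm2z)\ne0$ at $\bl\pm\bk$. A wave of amplitude $\eps$ therefore has the expansion
\[
\phi=\big[\eps e^{i\theta}-\tfrac16\eps^2B_2(\bk,\bk)e^{2i\theta}+\text{c.c.}\big]+\eps^2B_2(\bk,-\bk)+\dots
\]
A perturbation with leading mode $\bl$ acquires the components $\bl\pm\bk$ with coefficients $-\eps B_2(\bl,\pm\bk)/(1\pm2z)$. For $l\ne k$, counting $\mu$ and $D$ as $O(\eps^2)$, the solvability condition at order $\eps^2$ gives
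\begin{equation}\label{formal}
\lambda=-i\varpi+\mu-Dl^2+\frac{i\eps^2}{2\varpi}T(l,k)+\dots,
\end{equation}
where
\begin{equation}\label{T}
T(l,k)=B_3(\bl,\bk,-\bk)+B_2(\bl,\mathbf0)B_2(\bk,-\bk)
-\sum_\pm\frac{B_2(\bl,\pm\bk)B_2(\bl\pm\bk,\mp\bk)}{1\pm2z}.
\end{equation}
For the wave itself, the coefficient of $\eps^3e^{i\theta}$ in the nonlinear terms is $T(k,k)/2$. We claim that
\begin{equation}\label{TFG}
\Im T(l,k)=2\varpi\hat\alpha\,G(l,k),\qquad \Re T(k,k)=\tfrac23\omega^2F(\kappa),
\end{equation}
where $\hat\alpha=\alpha$ for evasion and $\hat\alpha=1/\alpha$ for pursuit.

For two real symbols $a,b$ define
\[
[a,b]=-\frac1{2\varpi}\sum_\pm
\frac{a(\bl,\pm\bk)\,b(\bl\pm\bk,\mp\bk)+b(\bl,\pm\bk)\,a(\bl\pm\bk,\mp\bk)}{1\pm2z}.
\]
With $\rho=\omega\varpi$, the values needed for the upper sign are
\[
\begin{array}{c|cccc}
&A&P&\Theta&R_0\\\hline
(\bl,\bk)&\ 2\rho z-z^2+2\rho-2z\ &\rho&\ \varpi+\omega\ &(\varpi+\omega)(2\rho-z)\\
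(\bl+\bk,-\bk)&\varpi^2&-\omega(\varpi+\omega)&\varpi&(\varpi+\omega)(1-2\rho)+z(\varpi+2\omega)
\end{array}
\]
For the lower sign, reverse the signs of $\omega,\rho,z$. Add the two fractions and use $2\rho z=\omega^2+\varpi^2+z^2-1$, $J=1-z\omega/\varpi$ and $Y=z^2-\varpi^2-2\kappa$. The result is
\begin{gather*}
[1,\Theta]=\frac{2J}\Delta,\qquad [1,R_0]=\frac J\Delta,\qquad
[A,\Theta]=\frac Y\Delta,\qquad [A,R_0]=\frac U\Delta-V,\\
[A,R_1]=-\frac{(1+2\kappa)Y}\Delta,\qquad
[P,R_0]=-\omega^2\frac{2Y+J}\Delta,\qquad
[P,R_1]=2\omega^2\Big(1-\frac{Y+J}\Delta\Big).
\end{gather*}
At $(\bl,\bk,-\bk)$ we have $P=-\omega^2\varpi$ and $Z=-2\varpi V$. Including the first two terms of \eqref{T}, we get
\[
\frac{\Im T}{2\varpi\hat\alpha}=
\begin{cases}
s(2+4m)\omega^2-V+[2sP-A,\;R_0-mR_1]&\text{(evasion)},\\
2s+rV+[2m-rA,\;2s\Theta-R_0]&\text{(pursuit)}.
\end{cases}
\]
By bilinearity these are the functions $G$ of \eqref{FGev} and \eqref{FGpu}.

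At $l=k$, formula \eqref{T} reads $T=B_3+2B_2(\bk,\mathbf0)B_2(\bk,-\bk)-\frac13B_2(\bk,\bk)B_2(2\bk,-\bk)$, with
\[
\begin{array}{c|c|c}
&\text{evasion}&\text{pursuit}\\\hline
\Re B_3&\omega^2(6s\omega^2-1-6m\alpha^2\kappa)&r(2m-r)\omega^2+6mr+2m^2\kappa\\
\Re B_2(\bk,\mathbf0)&-\omega^2&2m-r\omega^2\\
B_2(\bk,-\bk)&-1-2s\omega^2&2m-r\\
B_2(\bk,\bk)&2s\omega^2-1-4\kappa+2i\alpha\omega(1-3m+2r\kappa)&2m-r(1+4\kappa)+2i\omega(2s-1-2\kappa)/\alpha\\
B_2(2\bk,-\bk)&-(1+4s)\omega^2+i\alpha\omega(1+3m-4r\kappa)&2m-r\omega^2+i\omega(2s-1+4\kappa)/\alpha
\end{array}
\]
Multiplying out and using $s=m^2\alpha^2$, $m+r=1$ gives the second identity in \eqref{TFG}.

\paragraph{The waves exist uniformly in the self-diffusion.}

For periodic $W=(\phi,p)$ put $\partial=il+k\partial_\theta$, and let $\|W\|^2$ be the mean of $|\phi|^2+|\partial\phi|^2+|p|^2$. The operator
\[
\cL_0=\Omega\partial_\theta+\begin{pmatrix}0&1\\\partial^2-1&0\end{pmatrix}+D\partial^2
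\]
has an orthonormal basis of eigenfunctions $e_n^\pm\propto e^{in\theta}$, with eigenvalues
\begin{equation}\label{eig}
\lambda_n^\pm=i\big[n\Omega\pm\varpi(l+nk)\big]-D(l+nk)^2.
\end{equation}
Let $X^j$ be the space of functions with $j$ derivatives in $\theta$ of finite norm.

Take $l=0$ and $\Omega$ near $\omega$, and for the moment treat $D\ge0$ as an independent small parameter. Since $n^2\omega^2-\varpi(nk)^2=n^2-1$, all eigenvalues except $\lambda_1^-$ and $\lambda_{-1}^+$ satisfy $|\Im\lambda_n^\pm|\ge c(1+|n|)$. On the complement of these two modes, the inverse of $\cL_0$ thus maps $X^j$ to $X^{j+1}$ with a bound independent of $D$.

Now add the small bounded term $2\mu p$. At $\mu=D\kappa$ and $\Omega=\Omega_0:=(\omega^2-D^2\kappa^2)^{1/2}$, the two critical eigenvalues vanish. Let $b_\pm$ be their eigenfunctions, with first components $e^{\pm i\theta}$. The nonlinear terms of \eqref{sys}, and the term $(\Omega-\Omega_0)\partial_\theta$, are analytic maps $X^{j+1}\to X^j$ for $j\ge4$. So the Lyapunov-Schmidt reduction applies on a neighborhood independent of $D$.

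Prescribe the critical component to be $\eps(b_++b_-)$. After division by $\eps$, one complex equation remains, whose linear part is a nonzero multiple of $\mu-D\kappa+i(\Omega-\Omega_0)$, up to a relative error $O(D)$. The implicit function theorem gives a profile, $\mu$ and $\Omega$, all analytic in $\eps$ on a disc independent of $D$. The change $\eps\to-\eps$ is the shift $\theta\to\theta+\pi$, so $\mu$ and $\Omega$ are even. By the previous paragraph,
\begin{equation}\label{branch}
\mu-D\kappa+i(\Omega-\Omega_0)=\eps^2\big[\tau+O(\eps^2+D)\big],\qquad
\tau=\frac{T(k,k)}{4i\omega}=\frac{\hat\alpha}2G(k,k)-\frac{i\omega}6F(\kappa).
\end{equation}
Given small $\mu>0$, set $D=d\mu$. The real part of \eqref{branch} then has a unique small solution $\eps>0$, and
\begin{equation}\label{amp}
\eps^2=\frac{2(1-d\kappa)}{\hat\alpha G(k,k)}\,\mu+O(\mu^2).
\end{equation}

\paragraph{A nondecaying perturbation has a dominant mode.}

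The exponents $\lambda$ are the eigenvalues of $\cL(l)=\cL_0+\cV$, where
\[
\cV=\mu\cV_0+\eps\cV_1+\eps^2\cV_2+\eps^3\cV_3.
\]
Here $\cV_0(\phi,p)=(0,2p)$, the operator $\cV_1$ changes the harmonic number $n$ by $\pm1$, and $\cV_2$ changes it by $0$ or $\pm2$. Only $\cV_3$ depends on $\eps$. By the form of \eqref{sys} and one integration by parts,
\begin{equation}\label{Vbound}
\|\cV_jW\|+\|\cV_j^*W\|\le C(\|W\|+\|\partial W\|).
\end{equation}
The eigenvalue problem has two symmetries, both preserving $\Re\lambda$:
\begin{equation}\label{sym}
(l,\lambda,W)\mapsto(l+nk,\lambda-in\Omega,e^{-in\theta}W),\qquad
(l,\lambda,W)\mapsto(-l,\bar\lambda,\overline W).
\end{equation}

Let $d>0$; the case $d=0$ is treated below. Suppose that $\cL W=\lambda W$, $\|W\|=1$ and $\Re\lambda\ge0$. The unbounded part of $\cV W$ is $(g_0\partial\phi,\;g_1\partial^2\phi+g_2\partial p)$, with real coefficients $g_j(\theta)$ that are $O(\eps)$ in $C^2$. Pair the equation with $W$ in the scalar product with density $|\phi|^2+(1+g_1)|\partial\phi|^2+|p|^2$, and take the real part. After integration by parts, the terms $(1+g_1)\partial p\,\overline{\partial\phi}$ and $(1+g_1)\partial^2\phi\,\bar p$ cancel up to $O(\eps)$. The terms with $g_0$, $g_2$ and $\Omega\partial_\theta$ also give $O(\eps)$. Hence
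\[
0\le C\eps-\tfrac12D\|\partial W\|^2 .
\]
As $D\ge c\eps^2$, we obtain $\|\partial W\|\le C\eps^{-1/2}$, and then $\|(\lambda-\cL_0)W\|\le C\eps^{1/2}$.

Expand $W=\sum c_n^\pm e_n^\pm$. On each of the two branches \eqref{eig}, the eigenvalues are at least $\Omega-k\ge c$ apart. So, apart from two coefficients, the sum of the $|c_n^\pm|^2$ is $O(\eps)$, and the largest coefficient has modulus at least $1/2$. By \eqref{sym} we may assume that it is $c_0^-$. Thus
\begin{equation}\label{dom}
|c_0^-|\ge\tfrac12,\qquad \varpi(l)\le C\eps^{-1/2},\qquad |\lambda+i\varpi(l)|\le C\eps^{1/2}.
\end{equation}

\paragraph{Modes far from the carrier grow at the rate $\mu\sigma$.}

Fix $q_0>0$, to be chosen later. Assume \eqref{dom} and $|l-k|\ge q_0$. Then every $\lambda_n^\pm$ with $|n|\le2$, other than $\lambda_0^-$, is at distance at least $c(q_0)$ from $\lambda$. This is clear on the minus branch, and on the plus branch for $n\ge0$. For $n=-1,-2$ it follows from strict convexity of $\varpi$:
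\[
\varpi(l)+\varpi(k-l)-\omega\ge\sqrt{4+\kappa}-\omega>0,\qquad
\varpi(l)+\varpi(2k-l)-2\omega\ge c(q_0).
\]

We use the identities $(\lambda-\lambda_n^\pm)c_n^\pm=\langle\cV W,e_n^\pm\rangle$, and write $e=e_0^-$. By \eqref{Vbound}, all the coefficients just listed are $O(\eps\varpi)$. Substituting this back gives, for $n=\pm1$ and either branch $\iota=\pm$,
\[
(\lambda-\lambda_n^\iota)c_n^\iota=\eps c_0^-\langle\cV_1e,e_n^\iota\rangle+O(\eps^2\varpi^2).
\]
Since $\langle\cV_0e,e\rangle=1$, the identity for $c_0^-$ becomes
\[
\lambda=\lambda_0^-+\mu+\eps^2\Big(\langle\cV_2e,e\rangle
+\sum_{n=\pm1,\ \iota=\pm}\frac{\langle\cV_1e,e_n^\iota\rangle\langle\cV_1e_n^\iota,e\rangle}{\lambda-\lambda_n^\iota}\Big)+O(\eps^3\varpi^3).
\]
Setting $\lambda=-i\varpi$, $\Omega=\omega$ and $D=0$ in the denominators costs $O(\eps^{5/2}\varpi^2)$. What remains is the solvability condition at order $\eps^2$, which was evaluated in \eqref{formal}. With \eqref{TFG} and \eqref{amp},
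\begin{equation}\label{far}
\Re\lambda=\mu\,\sigma(l,k)+O(\eps^{5/2}\varpi^2).
\end{equation}
If $d>0$ and $\Sigma<0$, this is negative for small $\mu$, uniformly in $l$. So a nondecaying perturbation must have $|l-k|<q_0$.

Conversely, let $d\ge0$. Call $l$ resonant if $n\omega+\varpi(l+nk)+\varpi(l)=0$ for some $n$. By convexity, each $n$ gives at most two such $l$. For fixed nonresonant $l$, the eigenvalue $\lambda_0^-$ is simple and isolated, and on a small circle around it the resolvent of $\cL_0$ is bounded from $X^0$ to $X^1$ uniformly in $D$. The eigenvalue therefore persists, and satisfies \eqref{dom} and \eqref{far}. If $\Sigma>0$, then $\sigma>0$ at some nonresonant $l$, and the wave is unstable.

\paragraph{Self-diffusion is not needed for this conclusion.}

For $d=0$ the linearized problem is a wave equation for $\phi$, with characteristic speeds $a_\pm(\theta)=\pm1+O(\eps)$. Since $\Omega-ka_\pm\ge c$, the equations
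\[
(\Omega-ka_\pm)\,y_\pm'=a_\pm-\bar a_\pm
\]
have periodic solutions $y_\pm=O(\eps)$ of zero mean, for unique constants $\bar a_\pm=\pm1+O(\eps^2)$. Define new coordinates by $\tilde x-\bar a_\pm\tilde t=x-\bar a_\pm t+y_\pm(\theta)$. They differ from $x,t$ by periodic functions of $\theta$, so the pairs $(l,\lambda)$ are unchanged. The characteristics are now straight, and the equation is
\[
(\partial_{\tilde t}+\bar a_+\partial_{\tilde x})(\partial_{\tilde t}+\bar a_-\partial_{\tilde x})\phi+\phi
=O(\eps)\,(\phi,\phi_{\tilde x},\phi_{\tilde t}).
\]
As before, the terms of order $\eps$ contain only the harmonics $\pm1$, and those of order $\eps^2$ only $0,\pm2$.

Take the left-hand side, with its energy norm, as the unperturbed problem. Its eigenvalues retain the separation used above, and now $\|\cV\|\le C\eps$ uniformly in $l$. A dominant mode therefore exists, with $|\lambda-\lambda_0^-|\le C\eps$, without any restriction on $l$. For $|l-k|\ge q_0$, the elimination of the preceding paragraph gives
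\[
\Re\lambda=\mu\tilde\sigma(l)+O(\eps^3)
\]
uniformly, with $\tilde\sigma$ continuous and independent of $\eps$. Comparison with \eqref{far} at fixed nonresonant $l$ shows that $\tilde\sigma=\sigma$. So for $d=0$, too, $\Sigma<0$ forces every nondecaying perturbation to have $|l-k|<q_0$.

\paragraph{Sidebands are decided by the sign of $F$.}

Put $q=l-k$. By \eqref{sym}, it remains to study the eigenvalues of $\cL(q)$ with $|q|\le q_0$ and $|\lambda|\le C(q_0+\eps^{1/2})$. Again treat $D$ as independent, with $\mu,\Omega$ given by \eqref{branch}. On a small fixed circle around zero, the resolvent at $\eps=q=0$ is bounded from $X^0$ to $X^1$ uniformly in $D$. The change in $\cL$ due to $\eps$ and $q$ is analytic and small as a map $X^1\to X^0$. Hence the spectral subspace inside the circle is two-dimensional and analytic in $(\eps,q)$, with bounds independent of $D$.

Represent $\cL(q)$ on this subspace by a matrix $M(\eps,q)$. Use the basis that the spectral projection at $\eps=0$ sends to the eigenfunctions with first components $e^{\pm i\theta}$. The shift $\theta\to\theta+\pi$ shows that $M$ is even in $\eps$. The matrix $M(0,q)$ is diagonal, with entries
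\[
D\kappa-D(k\pm q)^2\pm i\Big[\Omega_0-\sqrt{1+(k\pm q)^2-D^2\kappa^2}\Big]
=-i\chi(q)\mp i\psi(q)+O(D|q|).
\]
Here $\chi$ is real and odd, and $\psi=q^2[1+O(q^2+D)]/(2\omega^3)$ is real and even.

Consider the coefficient of $\eps^2$ in $M$ at $q=D=0$. Its first diagonal entry receives $\tau$ from the changes \eqref{branch} in $\mu$ and $\Omega$. It also receives the second-order sum displayed before \eqref{far}, which is regular at $l=k$ and equals $iT(k,k)/(2\omega)=-2\tau$. The entry is thus $-\tau$. The derivative of the profile lies in the kernel of $\cL(0)$, so $M(\eps,0)(1,-1)^{\mathsf T}=0$. This fixes the other entry of the row, and complex conjugation gives the second row. Returning to $D=d\mu$, and writing $b=\psi(q)/\eps^2$, we have
\begin{equation}\label{M}
\frac{M+i\chi}{\eps^2}=
\begin{pmatrix}-\tau-ib&-\tau\\-\bar\tau&-\bar\tau+ib\end{pmatrix}+O(|q|+\eps^2).
\end{equation}
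The eigenvalues $\Lambda$ of the displayed matrix solve
\begin{equation}\label{char}
\Lambda^2+2(\Re\tau)\Lambda+b(b+2\Im\tau)=0 .
\end{equation}

If $\kappa<\kappa_0$, then $\Im\tau<0$, and \eqref{char} has a simple positive root for $0<b<-2\Im\tau$. These values of $b$ correspond to $q=O(\eps)$, where the error in \eqref{M} tends to zero. The wave is unstable, which completes (ii).

Under the hypotheses of (i), $\sigma(k,k)=d\kappa-1<0$. Hence $G(k,k)>0$, and both $\Re\tau$ and $\Im\tau$ are positive. Put $q=\eps Q$. As $\eps\to0$, the left side of \eqref{M} converges uniformly on the complex disc $|Q|\le1$, with $b\to Q^2/(2\omega^3)$. On a smaller fixed disc, one eigenvalue stays near $-2\Re\tau$. The other is simple and analytic, and converges with all its derivatives. It vanishes exactly at $Q=0$, and by \eqref{sym} its real part is even for real $Q$. Therefore
\[
\Re\Lambda=-\Big(\frac{\Im\tau}{2\omega^3\Re\tau}+o(1)\Big)Q^2+O(Q^4)\le-cQ^2
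\]
for $|Q|\le Q_0$, with $Q_0>0$ independent of $\eps$ and $q_0$.

For $|Q|\ge Q_0$ we have $b\ge b_0>0$, and both roots of \eqref{char} satisfy $\Re\Lambda\le-c$. This survives a small perturbation of the matrix, uniformly in $b\ge b_0$. For bounded $b$ the reason is compactness. For large $b$ the eigenvectors tend to the coordinate axes, so the matrix is uniformly diagonalizable. Choose $q_0$, and then $\mu$, so small that the error in \eqref{M} is such a perturbation. This proves (i).

For $k=0$ we have $G\equiv2s$, so $\Sigma=-1$, and only $|q|<q_0$ needs to be considered. The last argument, with $b_0=1+2|\Im\tau|$, shows that growing perturbations have $b<b_0$. Thus $|q|\le C\eps$, which proves (iii) and completes Theorem~\ref{crit}.

\paragraph{The two stability conditions are compatible.}

We now prove Theorem~\ref{band}.

(a) For $\kappa\in\cS$ we saw that $d\kappa<1$ and $G(k,k)>0$. Then $\sigma(0,k)<0$ requires $2G(0,k)>G(k,k)>0$. At $l=0$ we have $J=Y=-\kappa$, $U=0$ and $\Delta=3+4\kappa$. As $\kappa\to\infty$, pursuit gives $G(0,k)=O(1)$ and $G(k,k)\sim2r\kappa^2$. Evasion gives $G(0,k)=O(\kappa)$ and $G(k,k)\sim2r(2s-1)\kappa^2$. So the requirement fails for large $\kappa$.

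In (b) and (d) we use the following bound, obtained by expanding $z^2$:
\begin{equation}\label{Dlow}
\Delta\ge3+4\kappa+8\omega ky+4(1+2\kappa)y^2\qquad\text{for } l=-y\le0 .
\end{equation}

(b) At $s=1/4$,
\[
F=r^2(1-2\kappa)+2mr+m^2\Big(4-4\kappa-32\kappa^2+\frac7{1+\kappa}\Big).
\]
The last bracket is positive at $\kappa=0.4$ and less than $-2$ at $\kappa=0.52$. Since $r\le6/13<m$, we get $0.4<\kappa_0<0.52$. Also $1.04\,(\frac1{50}+\frac6{13}\cdot2.04)=1$, so $\kappa_1\ge0.52$. Next, $G=\frac12+rH$, where
\[
H=\frac{\kappa(1+4l^2)/2+(1+4\kappa)V}{\Delta},\qquad
\sigma=1-dl^2-\frac{(1-d\kappa)(2+4rH)}{1+r\kappa+4r\kappa^2}.
\]
We claim that $H\ge-\kappa/4$ for $\kappa\ge0.1$. This is clear for $l\ge0$. For $l=-y$, \eqref{Dlow} and $V\ge-\omega ky$ give
\[
\Delta(4H+\kappa)\ge\kappa(5+4\kappa)-4(1+2\kappa)\omega ky+4\kappa(3+2\kappa)y^2 .
\]
The discriminant of the right side is $-16\kappa(4\kappa^3+14\kappa^2+10\kappa-1)<0$, which proves the claim.

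For $\kappa_0<\kappa<\kappa_1$ it follows that
\[
(1-d\kappa)(2+4rH)\ge2-2d\kappa-r\kappa>1+r\kappa+4r\kappa^2,
\]
so $\Sigma<0$. For $\kappa\ge\kappa_1+1/4$ we have $2d\kappa+4r\kappa^2\ge1$. At $l=0$, where $0<H\le\kappa/6$, the same product is then at most $1+4r\kappa^2+2r\kappa/3$. Hence $\sigma(0,k)>0$.

(c) In this limit $m\to0$, $F\to1-2\kappa$, and $G/(2s)\to1-Y/\Delta$ uniformly in $l$. Put $\zeta=\omega l-k\varpi$. Then
\[
z^2=1+\zeta^2,\qquad \Delta=3+4\zeta^2,\qquad -Y=\kappa(3+2\zeta^2)+2\omega kz\zeta .
\]
We have $(3+2\zeta^2)/\Delta>1/2$ and $z\zeta/\Delta>-1/4$, and both bounds are approached as $l\to-\infty$. So $\inf_l(-Y/\Delta)=(\kappa-\omega k)/2$, and
\[
\Sigma\to\frac{\omega k-1}{1+\kappa}.
\]
This has the sign of $\kappa^2+\kappa-1$, which gives the stated interval.

(d) In the same limit $F/\alpha^2\to(1+2\kappa)(1-4\kappa)$, so $\kappa_0\to1/4$. Uniformly in $l$ and locally uniformly in $k$,
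\[
\frac G{2s\omega^2}\to\hat G=\frac{2z^2+2l^2+4\kappa+z\omega/\varpi}\Delta>0,\qquad
\sigma\to1-\frac{l^2}2-\frac{2-\kappa}{1+2\kappa}\,\hat G .
\]
Let $1/4\le\kappa\le1/3$. The factor in front of $\hat G$ is at least $1$, so it suffices to prove positivity of
\[
\Delta\big(\hat G-1+\tfrac12l^2\big)=3\kappa-4\kappa l^2+(3+4l^2)V+\tfrac12l^2\Delta .
\]
For $l\ge0$ this follows from $\Delta\ge3$. For $l=-y<0$, \eqref{Dlow} gives the lower bound
\[
3\kappa-3\omega ky+\big(\tfrac56+3y^2\big)y^2 .
\]
If $y^2\le1/5$, this is positive because $\omega\le\sqrt5\,k$. Otherwise it exceeds $3\kappa-3\omega ky+y^2$, whose discriminant is $3\kappa(3\kappa-1)\le0$. Finally, $\sigma/(1+l^2/2)\to-1$ as $|l|\to\infty$. The limiting $\Sigma$ is therefore negative on $1/4\le\kappa\le1/3$. By continuity, $\Sigma<0$ on a neighborhood of this interval when $1/s$ and $m^2s$ are small. This completes Theorem~\ref{band}.

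\paragraph{On a ring the waves are attractors.}

We use the principle of linearized stability of Pr\"uss, Simonett and Zacher \cite[Theorem 2.1]{PSZ}. It concerns a quasilinear problem with $C^1$ coefficients and maximal $L_p$ regularity, near a $C^1$ manifold of equilibria. Suppose that the tangent space of the manifold is the kernel of the linearization, that zero is a semisimple eigenvalue, and that the rest of the spectrum lies in $\Re\lambda<0$. Then solutions starting nearby in the trace space are global and converge exponentially in that space to an equilibrium.

For $d>0$ the eigenvalues of the diffusion matrix of \eqref{model} have positive real parts. So the system has maximal $L_4$ regularity on a ring, with trace space $W_4^{3/2}$, which lies between $C^2$ and $C^1$. In the frame of the wave, its translates form a circle of equilibria. Theorem~\ref{crit}(i) supplies the spectral hypotheses, and simplicity of zero excludes other nearby equilibria. The uniform oscillation is unstable for an interval of wavenumbers, and every sufficiently long ring admits one of them.

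Now fix $\mu$ and vary the coefficients of \eqref{model}. The wave and the uniform oscillation persist by the implicit function theorem, because their zero exponents are simple. By uniform parabolicity, the exponents with $\Re\lambda\ge-1$ and $|l|\le k/2$ stay in a bounded set, so they vary continuously. The critical exponent varies continuously in $C^2$ as a function of $l$, and keeps $\lambda(0)=0$ and $\Re\lambda'(0)=0$. Thus spectral stability on the line persists. So does the instability of the uniform oscillation on a fixed interval of wavenumbers. This proves Corollary~\ref{cor}.

\section{Conclusion}

Four features reported numerically in \cite{BT} have been proved for system \eqref{model}. Uniform oscillations are unstable, periodic waves are stable, the stable wavelengths are limited on both sides, and they differ from the wavelengths that destabilize the oscillations. The two limits have different causes. Long waves slow down as their amplitude grows, which makes them unstable to sidebands. Taxis reverses this dependence at $\kappa_0$. This agrees with the Eckhaus-type mechanism suggested in \cite{BT}. Short waves saturate at an amplitude too small to suppress the other modes, and this limit is present even without self-diffusion. Since the estimates are locally uniform in $k$, a long ring carries many coexisting stable waves, which is consistent with the observed hysteresis.

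The results concern small waves of fixed wavenumber near onset, and do not cover the parameter values simulated in \cite{BT}. Those simulations show waves of large amplitude. We have also not proved that a perturbed uniform oscillation is eventually captured by one of the stable waves. That transient, and the regime with impenetrable boundaries, remain open.

For cyclic populations, the results show that either pursuit or evasion alone can destroy synchrony and sustain stable traveling waves in a homogeneous habitat.

\begin{thebibliography}{99}
\bibitem{CH} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. \textbf{65}, 851 (1993).
\bibitem{AK} I. S. Aranson and L. Kramer, Rev. Mod. Phys. \textbf{74}, 99 (2002).
\bibitem{BT} V. N. Biktashev and M. A. Tsyganov, Phys. Rev. E \textbf{80}, 056111 (2009); arXiv:0806.0996.
\bibitem{GS} Th. Gallay and A. Scheel, Trans. Amer. Math. Soc. \textbf{363}, 2571 (2011); arXiv:0806.4915.
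\bibitem{Yi} F. Yi, J. Differential Equations \textbf{281}, 379 (2021).
\bibitem{BKN} F. S. Berezovskaya, G. P. Karev, and A. S. Novozhilov, \emph{Pure cross-diffusion models: implications for traveling wave solutions}, arXiv:0807.1655.
\bibitem{ZTH} E. P. Zemskov, M. A. Tsyganov, and W. Horsthemke, Phys. Rev. E \textbf{95}, 012203 (2017).
\bibitem{TB} M. A. Tsyganov and V. N. Biktashev, Phys. Rev. E \textbf{90}, 062912 (2014); arXiv:1408.3611.
\bibitem{LHL} J. M. Lee, T. Hillen, and M. A. Lewis, J. Biol. Dyn. \textbf{3}, 551 (2009).
\bibitem{TW} Y. Tao and M. Winkler, \emph{Existence theory and qualitative analysis for a fully cross-diffusive predator-prey system}, arXiv:2004.00529.
\bibitem{CHP} J. H. E. Cartwright, E. Hern\'andez-Garc\'{\i}a, and O. Piro, Phys. Rev. Lett. \textbf{79}, 527 (1997).
\bibitem{KK} J. B. Keller and S. Kogelman, SIAM J. Appl. Math. \textbf{18}, 748 (1970).
\bibitem{KMR} A. Yu. Kolesov, E. F. Mishchenko, and N. Kh. Rozov, Russian Math. Surveys \textbf{55}, 297 (2000).
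\bibitem{Lighthill} M. J. Lighthill, J. Inst. Math. Appl. \textbf{1}, 269 (1965).
\bibitem{JMMP} C. K. R. T. Jones, R. Marangell, P. D. Miller, and R. G. Plaza, J. Differential Equations \textbf{257}, 4632 (2014); arXiv:1312.1132.
\bibitem{Mielke} A. Mielke, Commun. Math. Phys. \textbf{189}, 829 (1997).
\bibitem{PSZ} J. Pr\"uss, G. Simonett, and R. Zacher, J. Differential Equations \textbf{246}, 3902 (2009).
\end{thebibliography}

\end{document}
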